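\documentclass{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{innercustomthm}{Theorem}
\newenvironment{thm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{ntheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{{\mathbb{C}}}
\newcommand{\F}{{\mathbb{F}}}
\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\Pro}{{\mathbb{P}}}
\newcommand{\Ocal}{{\mathcal{O}}}
\newcommand{\Tcal}{{\mathcal{T}}}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Epi}{Epi}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SL}{SL}

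\begin{document}
\title[Wiegold's problem for $\mathrm{PSL}_2$ over $p$-adic fields]{Wiegold's problem for $\mathrm{PSL}_2$ over $p$-adic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the $p$-adic form of Wiegold's conjecture fails for $\PSL_2(\Q_p)$ when $p\equiv1\pmod4$. For every $n\geq3$, we construct a homomorphism from the free group of rank $n$ with dense image, under which every proper free factor has discrete image. In contrast, if $p\geq7$ satisfies $p\equiv3\pmod4$ and $p\not\equiv1\pmod{15}$, we prove that the conjecture holds for all $n\geq11$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction} \label{sect:1}

\subsection{\unskip} \label{sect:1.1}
Let $F_n$ be the free group of rank $n\geq3$, and let $G$ be a topological group. The group $\Aut(F_n)$ acts by precomposition on the space $\Epi(F_n,G)$ of homomorphisms with dense image. Such a homomorphism is \emph{redundant} if some proper free factor of $F_n$ already has dense image. For a finite simple group $G$, Wiegold's conjecture predicts that the action is transitive, and hence that every epimorphism is redundant; see the survey \cite{lubotzky}. For a simple group over a local field, the corresponding questions are whether the action is minimal and whether every element of $\Epi(F_n,G)$ is redundant.

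Minsky \cite{minsky} showed that both answers are negative for $\PSL_2(\C)$. For $\PSL_2(\Q_p)$, the known results point the other way. Glasner \cite{glasner} proved that almost every homomorphism with dense image is redundant and that the action is ergodic. Gelander and Minsky \cite{gm} proved that the action on the redundant homomorphisms is minimal. Recently, Glasner and Levinson-Sela asked whether redundancy holds without exception, and established it under restrictions on torsion.

\begin{ntheorem}[\cite{gl}]
Let $f\in\Epi(F_n,\PSL_2(\Q_p))$ with $n\geq3$. Then $f$ is redundant if its image is torsion-free. It is also redundant if $n,p\geq5$ and every nontrivial torsion element of its image fixes only finitely many vertices of the Bruhat--Tits tree.
\end{ntheorem}

In this paper, we show that the question has a negative answer in every rank, and that the answer for a given prime depends on its class modulo $4$.

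\subsection{Main results} \label{sect:1.2}
After collecting background in Section \ref{sect:2}, we prove the following in Section \ref{sect:3}. An element is \emph{hyperbolic} if it fixes no vertex of the Bruhat--Tits tree.

\begin{theorem}
\label{theorem1}
Let $K$ be a finite extension of $\Q_p$, with $p$ odd, in which $-1$ is a square. For every $n\geq3$, there is a homomorphism $f:F_n\to\PSL_2(K)$ with dense image such that
\begin{enumerate}
\item the image of any element of a proper free factor of $F_n$ is hyperbolic or has order at most $2$, and
\item every proper free factor of $F_n$ has discrete image.
\end{enumerate}
In particular, $f$ is not redundant.
\end{theorem}

The construction starts from a trivalent graph of Klein four-groups with one free leg. Its fundamental group is discrete in $\PSL_2(K)$, and the involution carried by the leg behaves, in homology modulo $2$, like the boundary curve of a surface. We destroy discreteness by making the axes of two such involutions cross. A lemma of Whitehead type then shows that no proper free factor detects the crossing. The use of Whitehead's lemma to hide a subword from all primitive elements is due to Minsky \cite{minsky}. His examples form an open set, whereas ours necessarily lie in a null set by \cite{glasner}.

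The trivalent vertices are available because the three involutions of a Klein four-group each fix a line in the tree when $-1$ is a square. If $p\equiv3\pmod4$, an involution in $\PSL_2(\Q_p)$ fixes a single vertex. In Section \ref{sect:4}, we use this to prove a discreteness criterion with no hypothesis on torsion.

\begin{theorem}
\label{theorem2}
Let $p\geq7$ be a prime with $p\equiv3\pmod4$ and $p\not\equiv1\pmod{15}$. A homomorphism $f:F_n\to\PSL_2(\Q_p)$ has discrete image provided that every free factor of rank at most $6$ has discrete image.
\end{theorem}

By Theorem \ref{theorem1}, no bound on the rank gives such a criterion when $p\equiv1\pmod4$. Our proof of Theorem \ref{theorem2} follows Weidmann's Nielsen method for trees \cite{weidmann}, which is used in \cite{gl} to obtain a similar criterion when all torsion elements have isolated fixed points. The new step is to control the generators which gather along the axis of a torsion element. Together, the two theorems give the following dichotomy.

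\begin{corollary}
\label{corollary3}
Let $p\geq5$ be a prime with $p\not\equiv31\pmod{60}$, and let $n\geq11$. The following are equivalent:
\begin{enumerate}
\item every element of $\Epi(F_n,\PSL_2(\Q_p))$ is redundant,
\item $\Aut(F_n)$ acts minimally on $\Epi(F_n,\PSL_2(\Q_p))$,
\item $p\equiv3\pmod4$.
\end{enumerate}
If $p\equiv1\pmod4$, then \textup{(1)} and \textup{(2)} fail for every $n\geq3$.
\end{corollary}

We do not decide the question for $p=2,3$, for $p\equiv31\pmod{60}$, or for $n\leq10$ when $p\equiv3\pmod4$.

\section{Background} \label{sect:2}
This section fixes notation and records the facts we need about trees and finite groups. Our reference for graphs of groups is Serre \cite{serre}. Throughout, $H_1$ denotes first homology with coefficients in $\F_2$. An element of a free group is \emph{primitive} if it belongs to a basis.

\subsection{Free splittings} \label{sect:2.1}
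A \emph{free splitting} of $F=F_n$ is an action of $F$ on a tree, without inversions, with trivial edge stabilizers and finite quotient. Each vertex stabilizer $F_v$ is a free factor. We shall use two standard operations (see e.g.~\cite{bf}):
\begin{itemize}
\item equivariantly collapsing an edge with endpoints $w$ and $w'$, and
\item equivariantly folding two edges $[v,w]$ and $[v,w']$ lying in different orbits.
\end{itemize}
Each gives a free splitting with one fewer orbit of edges. The common image of $w$ and $w'$ has stabilizer $F_w*F_{w'}$ if $w$ and $w'$ lie in different orbits, and $F_w*\langle g\rangle$ if $w'=gw$. The stabilizers of vertices in the other orbits do not change.

\subsection{The Bruhat--Tits tree} \label{sect:2.2}
Let $K$ be a finite extension of $\Q_p$, with ring of integers $\Ocal$ and residue field $\kappa$. The group $G=\PSL_2(K)$ acts without inversions on its Bruhat--Tits tree $T$, whose set of ends is $\Pro^1(K)$. We write $o$ for the vertex with stabilizer $\PSL_2(\Ocal)$, and identify the directions at $o$ with $\Pro^1(\kappa)$. A subgroup of $G$ is discrete if and only if its stabilizer of one, or equivalently every, vertex is finite. The following density criterion is standard.

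\begin{lemma}
\label{dense}
Let $\Delta\leq G$ be a nondiscrete subgroup containing a hyperbolic element $h$ with eigenvalues $\tau^{\pm1}$, where $K=\Q_p(\tau^2)$. If $\Delta$ preserves no nonempty subset of the pair of ends fixed by $h$, then $\Delta$ is dense in $G$.
\end{lemma}

\begin{proof}
We may assume that $h$ is diagonal. A proper algebraic subgroup containing the diagonal torus preserves $0$, $\infty$, or $\{0,\infty\}$, so $\Delta$ is Zariski dense. Its closure is a Lie group over $\Q_p$, with nonzero Lie algebra $\mathfrak l\subseteq\mathfrak{sl}_2(K)$. Being $\Delta$-invariant, $\mathfrak l$ spans $\mathfrak{sl}_2(K)$ over $K$. The eigenvalues $\tau^2,1,\tau^{-2}$ of $\operatorname{Ad}h$ have distinct absolute values, so $\mathfrak l$ is the sum of its intersections with the three eigenspaces. Its intersection with each root space is thus a nonzero $\Q_p(\tau^2)$-subspace, and so is the whole root space. Conjugating by powers of $h$, we see that the closure of $\Delta$ contains both root subgroups, which generate $G$.
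\end{proof}

\subsection{Finite subgroups} \label{sect:2.3}
Suppose that $K=\Q_p$ with $p\geq5$. Then $G$ has no element of order $p$, and its finite subgroups are cyclic, dihedral, $A_4$, $S_4$, or $A_5$. A finite subgroup fixing an edge is cyclic. A nontrivial torsion element either
\begin{itemize}
\item has order dividing $(p+1)/2$ and fixes exactly one vertex, or
\item has order dividing $(p-1)/2$ and has a line as its fixed set.
\end{itemize}
See e.g.~\cite[Section 3]{cs}. In the second case, we call the element \emph{split} and the line its \emph{axis}. A split element $s$ is diagonalizable, and any element of $G$ preserving its axis conjugates $s$ to $s^{\pm1}$, according as it preserves or reverses the orientation of the axis.

\begin{lemma}
\label{finite}
Let $W$ be cyclic, dihedral, $A_4$, $S_4$, or $A_5$, of finite order, and let $F_r\to W$ be surjective.
\begin{enumerate}
\item If $r\geq3$, or if $r=2$ and $W$ is cyclic, then the kernel contains a primitive element.
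\item If $r\leq2$ and $\ell$ is an odd prime dividing $|W|$, then some primitive element has image of order divisible by $\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is a theorem of Dunwoody \cite{dunwoody} for solvable $W$, and of Gilman \cite{gilman} for $A_5\simeq\PSL_2(\F_5)$. Part (2) for cyclic $W$ follows from (1). If $W$ is dihedral, then some basis maps to a reflection and a rotation, and the latter generates the rotation subgroup. The cases $A_4$ and $S_4$ follow by passing to the quotients $\Z/3$ and $S_3$.

Suppose that $x,y$ generate $A_5$. Triangle groups with all three orders at most $3$ are solvable, so one of $x$, $y$, $xy$ has order $5$. After a change of basis, it is $y$. The five permutations $xy^j$ are nontrivial and have five fixed letters in total. If none had order $3$, then all would be involutions, and $\langle x,y\rangle$ would be dihedral.
\end{proof}

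\section{Nonredundant representations} \label{sect:3}
In this section we prove Theorem \ref{theorem1}. The homomorphism $f$ will be a composition
$$F_n\xrightarrow{\ \phi\ }\Lambda\xrightarrow{\ \pi\ }G$$
through a virtually free group $\Lambda$. We introduce the building blocks of $\Lambda$ in Section \ref{sect:3.1}, study the images of free factors under $\phi$ in Section \ref{sect:3.2}, and construct $\pi$ in Section \ref{sect:3.3}.

\subsection{Graphs of Klein four-groups} \label{sect:3.1}
We define groups $\Gamma_k$ with distinguished involutions $z_k$, for $k\geq1$, by
\begin{align*}
\Gamma_1&=\langle a,b\mid a^2=[a,bab^{-1}]=1\rangle,& z_1&=abab^{-1},\\
\Gamma_k&=(\Gamma_{k-1}*\Gamma_1)/\langle\!\langle[z_{k-1},z_1]\rangle\!\rangle,& z_k&=z_{k-1}z_1,
\end{align*}
where in the second line $z_{k-1}$ and $z_1$ are taken in the first and second factors respectively. By construction, $\Gamma_k$ is generated by $2k$ elements, $\dim H_1(\Gamma_k)=2k$, and the class of $z_k$ in $H_1(\Gamma_k)$ is zero.

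The group $\Gamma_k$ is the fundamental group of a graph of groups on the following graph $Q_k$. The graph $Q_1$ consists of a loop together with a pendant edge, which we call the \emph{leg}. Its endpoint of valence one is the \emph{tip}. We obtain $Q_k$ by identifying the tips of $Q_{k-1}$ and $Q_1$ and attaching a new leg at the resulting vertex. Thus $Q_k$ has one tip and $2k-1$ trivalent vertices. Each trivalent vertex carries a Klein four-group, whose three involutions generate the groups of its three half-edges. The leg and the tip carry $\langle z_k\rangle$. Let $\Tcal_k$ be the Bass--Serre tree. We use the words leg and tip also for their lifts to $\Tcal_k$ and to its quotients, and call the other vertices \emph{inner}.

\begin{lemma}
\label{homology}
Let $H$ be a subgroup of $\Gamma_k$.
\begin{enumerate}
\item If $H_1(H)=0$, then $H$ is trivial.
\item If $H$ contains a conjugate of $z_k$ and $H_1(H)\to H_1(\Gamma_k)$ is injective, then this map is surjective.
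\end{enumerate}
\end{lemma}

\begin{proof}
In the graph of groups $H\backslash\Tcal_k$, let $\Sigma$ be the subgraph formed by the vertices and edges with nontrivial group. An inner vertex with group of order $4$ has three half-edges in $\Sigma$, which carry its three involutions and lie over three distinct half-edges of $Q_k$. An inner vertex with group of order $2$ has two half-edges in $\Sigma$, which lie over the same half-edge of $Q_k$. A tip in $\Sigma$ has valence one.

Let $E$ be a set of edges of $\Sigma$ with an even number of half-edges at each inner vertex. Assigning $1$ to the involutions of the edges in $E$, and $0$ to those of the other edges of $\Sigma$, defines a homomorphism to $\F_2$ on each vertex group. These agree on edge groups, and so extend to a homomorphism $\chi_E:H\to\F_2$.

(1) If $\Sigma$ is empty, then $H$ is free and the claim is clear. Otherwise, $\Sigma$ contains an embedded cycle, or an embedded path each of whose ends is a tip or goes to infinity. Its set of edges $E$ gives $\chi_E\neq0$.

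(2) We may assume that $z_k\in H$. By hypothesis, its class in $H_1(H)$ is zero. Let $\Sigma_0$ be the component of $\Sigma$ containing the image of the base tip, which is fixed by $z_k$. If $\Sigma_0$ were infinite or had a second tip, then an embedded path $E$ from the first tip to infinity or to the second tip would satisfy $\chi_E(z_k)=1$. Hence $\Sigma_0$ is finite and has exactly one tip.

For a vertex $q$ of $Q_k$, let $m(q)$ be the number of vertices of $\Sigma_0$ over $q$ having odd valence. Consider an edge of $Q_k$ with distinct endpoints $q$ and $q'$. The edges of $\Sigma_0$ above it form a finite graph with $m(q)+m(q')$ vertices of valence one, and all other vertices of valence two. Therefore $m(q)\equiv m(q')\pmod2$. Since $m=1$ at the tip, every $m(q)$ is odd. It follows that $\Sigma_0$ has $N\geq2k-1$ trivalent vertices, and its first Betti number is $(N+1)/2\geq k$.

The cycles of $\Sigma_0$ thus give $k$ homomorphisms $\chi_E$ whose restrictions to the edge groups are linearly independent. The fundamental group of the underlying graph of $H\backslash\Tcal_k$ gives $k$ further independent homomorphisms, which vanish on all edge groups. Hence $\dim H_1(H)\geq2k$.
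\end{proof}

\subsection{Special turns} \label{sect:3.2}
Given $n\geq3$, let
$$\Lambda=\begin{cases}\Gamma_k*\langle c\rangle&\text{if $n=2k+1$,}\\ \Gamma_k*\Gamma_1&\text{if $n=2k+2$,}\end{cases}$$
where $c$ has infinite order. Then $\dim H_1(\Lambda)=n$, and we may fix a surjection $\phi:F_n\to\Lambda$. We view $\Lambda$ as the fundamental group of a graph of groups $\Theta$ with one edge, having trivial edge group. The edge is a loop if $n$ is odd. We say that its two half-edges have \emph{types} $1$ and $2$. Let $S$ be the Bass--Serre tree of $\Theta$.

An element $\gamma\in\Lambda$ fixing no vertex of $S$ is represented, up to conjugacy, by a cyclically reduced closed path in $\Theta$. This is a cyclic sequence of \emph{turns} $(\epsilon,g,\epsilon')$: the path arrives at a vertex through the half-edge of type $\epsilon$, reads an element $g$ of the vertex group, and leaves through the half-edge of type $\epsilon'$. Here $g\neq1$ if $\epsilon=\epsilon'$.

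\begin{definition}
A turn is \emph{special of type $\epsilon$} if it equals $(\epsilon,z,\epsilon)$, where $z$ is the distinguished involution of the vertex group.
\end{definition}

\begin{proposition}
\label{whitehead}
Let $A$ be a proper free factor of $F_n$, and suppose that $\gamma\in\phi(A)$ fixes no vertex of $S$. Then $\gamma$ does not have special turns of both types.
\end{proposition}

We shall examine the last fold in a folding sequence, as in the proof of Whitehead's cut-vertex lemma by Heusener and Weidmann \cite{hw}. We first recall the formalism of \cite{kwm}, which is simple in our case because the edge group is trivial.

\subsubsection{Labelled graphs}
A \emph{labelled graph} is a finite connected graph $Y$ with a graph map to $\Theta$, together with a subgroup $H_v$ for each vertex $v$ and a label $g_h$ for each half-edge $h$ at $v$, both taken in the vertex group of $\Theta$ below $v$. Half-edges inherit their types from $\Theta$. We regard $Y$ as a graph of groups with trivial edge groups. A path which arrives at $v$ through $h$, picks up $u\in H_v$, and leaves through $h'$ \emph{reads} the element $g_h^{-1}ug_{h'}$. This defines a homomorphism $\nu_Y:\pi_1Y\to\Lambda$, up to conjugacy. Note that
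\begin{equation}
\label{eq:homology}
H_1(\pi_1Y)\simeq H_1(|Y|)\oplus\bigoplus_vH_1(H_v),
\end{equation}
where $|Y|$ is the underlying graph. The words read by paths are unaffected by the following adjustments: multiplying one label at $v$ on the left by an element of $H_v$; and multiplying all labels at $v$ on the left by some $g$ while replacing $H_v$ by $gH_vg^{-1}$.

We say that $Y$ is \emph{folded} if $H_vg_h\neq H_vg_{h'}$ for all distinct half-edges $h,h'$ of the same type at a vertex $v$. In this case reduced paths read reduced words, so that $\nu_Y$ is injective and the Bass--Serre tree of $Y$ embeds in $S$. If moreover $\nu_Y$ is surjective, then $Y=\Theta$, with its full vertex groups.

If $Y$ is not folded, then after an adjustment there are distinct half-edges $h,h'$ of the same type at a vertex $v$ with $g_h=g_{h'}$. Let $\bar h,\bar h'$ be the opposite half-edges, at vertices $w,w'$. We \emph{fold} $Y$ by identifying the two edges, as follows.
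\begin{itemize}
\item If $w\neq w'$, we adjust at $w'$ so that $g_{\bar h}=g_{\bar h'}$, and give the merged vertex the group $\langle H_w,H_{w'}\rangle$.
\item If $w=w'$, we keep the label $g_{\bar h}$ and replace $H_w$ by $\langle H_w,t\rangle$, where $t=g_{\bar h'}g_{\bar h}^{-1}$.
\end{itemize}
A fold takes each path to a path reading the same word, and induces a surjection of fundamental groups compatible with the maps to $\Lambda$. Finally, a \emph{hair} is a vertex of valence one with trivial group. Deleting a hair and its edge does not change $\pi_1Y$, and a closed path reading a cyclically reduced word never visits a hair.

\subsubsection{Proof of Proposition \ref{whitehead}}
We may assume that $F_n=A*\langle x\rangle$. Let $H=\phi(A)$. Consider the labelled graphs $Y$ such that
\begin{enumerate}
\item[(a)] $\nu_Y$ is surjective and $\dim H_1(\pi_1Y)\leq n$,
\item[(b)] some closed path in $Y$ reads the cyclically reduced word of $\gamma$, and
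\item[(c)] $Y$ has no hairs.
\end{enumerate}
There is such a graph with at least two edges. Indeed, take the quotient by $H$ of its minimal subtree in $S$, and attach a subdivided loop of positive length, with trivial groups at the new vertices, reading $\phi(x)$. The fundamental group is then $H*\Z$, which is generated by $n$ elements. Note that (a) forces $\nu_Y$ to be an isomorphism on $H_1$.

Among these graphs with at least two edges, choose $Y$ with the fewest edges, and fix a path as in (b). Since $Y\neq\Theta$, it is not folded. Fold it, with notation as above, and let $w''$ be the image of $w$ and $w'$. Conditions (a) and (b) persist, so the fold is an isomorphism on $H_1$. By \eqref{eq:homology},
\begin{equation}
\label{eq:split}
H_1(H_{w''})=\begin{cases}H_1(H_w)\oplus H_1(H_{w'})&\text{if $w\neq w'$,}\\ H_1(H_w)\oplus\F_2[t],\quad[t]\neq0,&\text{if $w=w'$.}\end{cases}
\end{equation}
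If $H_{w''}$ is trivial, then $w\neq w'$, and (c) implies that $w''$ has valence at least $3$. The only possible new hair is therefore $v$, in the case $v\notin\{w,w'\}$, and deleting it creates no further hair. The resulting graph satisfies (a)--(c), so by minimality it has just one edge. It is then folded, and hence equals $\Theta$. We draw two conclusions.
\begin{enumerate}
\item[(i)] The group $H_{w''}$ is a full vertex group of $\Theta$. Let $z$ be its distinguished involution.
\item[(ii)] Two distinct half-edges of $Y$ of the same type, whose images were not deleted, form one of the pairs $\{h,h'\}$ and $\{\bar h,\bar h'\}$. This applies in particular to half-edges used by our path.
\end{enumerate}
Suppose now that $\gamma$ has special turns of both types. If the half-edge of $\Theta$ of type $\delta$ is attached to $w''$, then our path reads a special turn of type $\delta$ at $w$ or $w'$. This is the case when $\delta$ is the type of $\bar h$.

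\textsc{Case 1:} $w=w'$. Consider a special turn of the type of $\bar h$. If it arrives and leaves through the same half-edge, then $H_w$ contains a conjugate of $z$. This contradicts Lemma \ref{homology}.(2) and \eqref{eq:split}. Otherwise, by (ii) it uses $\bar h$ and $\bar h'$, so that $z=g_{\bar h}^{-1}ug_{\bar h'}$ for some $u\in H_w$. But then $[z]=[u]+[t]\neq0$ in $H_1(H_{w''})$, which is again a contradiction.

\textsc{Case 2:} $w\neq w'$. By (ii), a special turn at $w$ or $w'$ arrives and leaves through half-edges with the same label, so the group of that vertex contains a conjugate of $z$. By symmetry, we may assume that a special turn occurs at $w$. By Lemma \ref{homology} and \eqref{eq:split}, the group $H_{w'}$ is trivial. In particular, no special turn occurs at $w'$. Since $w'$ is not a hair, it has a half-edge $l\neq\bar h'$. The image of $l$ was not deleted, since a deletion occurs only if $v\notin\{w,w'\}$ and affects only $h,h',\bar h,\bar h'$. Hence the half-edge of $\Theta$ of the type of $l$ is attached to $w''$, and a special turn of this type occurs at $w$. It uses a half-edge $l'$ at $w$ of the same type as $l$. Since $l$ and $l'$ lie at different vertices, (ii) gives $l=\bar h'$, a contradiction. \qed

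\subsection{The representation} \label{sect:3.3}
Let $K$ be as in Theorem \ref{theorem1}, and fix $i\in K$ with $i^2=-1$. The M\"obius transformations
$$\sigma_1(x)=-x,\qquad\sigma_2(x)=1/x,\qquad\sigma_3(x)=-1/x$$
are the involutions of a Klein four-group $V\leq\PSL_2(\Ocal)$. They fix pointwise the lines of $T$ with ends $\{0,\infty\}$, $\{\pm1\}$, and $\{\pm i\}$, which we call their axes. Since $p$ is odd, these lines leave $o$ in six distinct directions. The transformation $r(x)=(x+i)/(x-i)$ has determinant $(1-i)^2$, so it lies in $\PSL_2(\Ocal)$, and it permutes the $\sigma_\alpha$ cyclically. Let $r_\alpha=r^{\alpha-1}$, so that $r_\alpha\sigma_1r_\alpha^{-1}=\sigma_\alpha$. Choose a uniformizer $\varpi$ with $K=\Q_p(\varpi^4)$, and let $d=\diag(\varpi,\varpi^{-1})$. It commutes with $\sigma_1$ and translates its axis by $2$.

Give the legs of $\Tcal_k$ length $4$ and the other edges length $2$. Let $P_1$ and $P_2$ be the midpoint and the tip of the base leg. They lie in different orbits, and each has stabilizer $\langle z_k\rangle$. The next lemma is an instance of the classical realization of graphs of finite groups as discrete subgroups; cf.~\cite{kato}.

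\begin{lemma}
\label{realize}
There is a homomorphism $\iota_k:\Gamma_k\to G$ and an equivariant isometric embedding $j_k:\Tcal_k\to T$ such that
$$\iota_k(z_k)=\sigma_1,\qquad j_k(P_1)=o,\qquad j_k(P_2)=do,$$
and the base leg maps into the axis of $\sigma_1$. The image of $\iota_k$ contains two conjugates of $d^2$ with no common fixed end.
\end{lemma}

\begin{proof}
Identify each Klein four-group of $Q_k$ with $V$, in such a way that the leg carries $\sigma_1$. To an edge between inner vertices whose two halves carry $\sigma_\alpha$ and $\sigma_\beta$, assign the element $r_\alpha dr_\beta^{-1}$. It conjugates $\sigma_\beta$ to $\sigma_\alpha$, so we obtain a homomorphism from the fundamental groupoid to $G$. Send the inner vertex of $\Tcal_k$ represented by a path with image $g$ to $go$, and send the base leg to $[o,d^2o]$. An edge with stabilizer $\langle s\rangle$ then maps isometrically into the axis of the image of $s$. At an inner vertex, the two edges fixed by $s$ are exchanged by the vertex group, and so go in opposite directions along this axis. Hence the six edges at the vertex go in six distinct directions. The map is thus locally injective, and so is an isometric embedding. Translating by $d^{-1}$ gives the stated normalization.

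Consider a loop of $Q_k$, whose halves carry $\sigma_\alpha\neq\sigma_\beta$. Some conjugate of the image contains $V$, $r_\alpha dVd^{-1}r_\alpha^{-1}$, and $r_\beta d^{-1}Vdr_\beta^{-1}$. Since $d\sigma_2d^{-1}\sigma_2=d^2$, it contains $r_\alpha d^2r_\alpha^{-1}$ and $r_\beta d^2r_\beta^{-1}$.
\end{proof}

The field $\kappa$ has at least five elements, so we may choose $\theta\in\Ocal$, transcendental over $\Q$, such that $\theta(\theta-1)(2\theta-1)$ is a unit. Let
$$m=\begin{bmatrix}1&\theta-1\\1&\theta\end{bmatrix},\qquad\mu=md^{-1}.$$
Representing $\sigma_1$ by $\diag(i,-i)$, we have
$$m^{-1}\sigma_1m=i\begin{bmatrix}2\theta-1&2\theta(\theta-1)\\-2&1-2\theta\end{bmatrix},\qquad m\sigma_1m^{-1}=i\begin{bmatrix}2\theta-1&2-2\theta\\2\theta&1-2\theta\end{bmatrix}.$$
All entries of these two matrices and of $m$ are units. Writing $D=\{0,\infty\}\subset\Pro^1(\kappa)$, we deduce that
\begin{equation}
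\label{eq:disjoint}
D\cap mD=\emptyset,\qquad mD\cap\sigma_1mD=\emptyset,\qquad D\cap m\sigma_1m^{-1}D=\emptyset.
\end{equation}
Define $\pi:\Lambda\to G$ to be $\iota_k$ on the first free factor. On the second, let $\pi(c)=\mu$ if $n$ is odd, and let $\pi=\mu\iota_1\mu^{-1}$ if $n$ is even.

\begin{proposition}
\label{hyperbolic}
Suppose that $\gamma\in\Lambda$ fixes no vertex of $S$ and does not have special turns of both types. Then $\pi(\gamma)$ is hyperbolic.
\end{proposition}

\begin{proof}
Let $e$ be the base edge of $S$, with endpoints $v_1$ and $v_2$ at its halves of types $1$ and $2$. We number them so that $v_1$ has stabilizer $\Gamma_k$, while $v_2=cv_1$ if $n$ is odd and $v_2$ has stabilizer $\Gamma_1$ if $n$ is even. We assign equivariantly a subtree $T_v\subset T$ to each vertex $v$ of $S$, and a vertex $o_{e'}\in T$ to each edge $e'$, by
$$T_{v_1}=j_k(\Tcal_k),\qquad T_{v_2}=\mu j_l(\Tcal_l),\qquad o_e=o,$$
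where $l=k$ if $n$ is odd and $l=1$ if $n$ is even. The vertex $o$ is the point $P_1$ of $T_{v_1}$ and the point $P_2$ of $T_{v_2}$. The directions of these two trees at $o$ lie in $D$ and $mD$ respectively.

Let $(e_\nu)_{\nu\in\Z}$ be the consecutive edges of the axis of $\gamma$ in $S$, and join $o_{e_\nu}$ to $o_{e_{\nu+1}}$ by a geodesic in the subtree assigned to their common vertex. For a turn $(\epsilon,g,\epsilon')$, this geodesic is a copy of $[P_\epsilon,gP_{\epsilon'}]$. It has length zero exactly when the turn is special. Two consecutive special turns would have different types, so by hypothesis they do not occur.

Now consider two successive geodesics of positive length. After a translation they meet at $o$, and there are three possibilities. If no special turn lies between them, they lie in $T_{v_1}$ and $T_{v_2}$. If a special turn of type $1$ lies between them, they lie in $T_{v_2}$ and $\sigma_1T_{v_2}$. If a special turn of type $2$ lies between them, they lie in $T_{v_1}$ and $m\sigma_1m^{-1}T_{v_1}$. In each case, \eqref{eq:disjoint} shows that they leave $o$ in different directions. The concatenation is therefore a line in $T$, which $\pi(\gamma)$ translates nontrivially.
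\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem1}]
Let $f=\pi\circ\phi$. Its image contains $\sigma_1m\sigma_1m^{-1}$, which fixes $o$ and has transcendental trace $\pm(4\theta-2)$. The image is thus nondiscrete, and it is dense by Lemmas \ref{dense} and \ref{realize}.

Let $A$ be a proper free factor, and let $\gamma\in\phi(A)$. If $\gamma$ fixes no vertex of $S$, then $\pi(\gamma)$ is hyperbolic by Propositions \ref{whitehead} and \ref{hyperbolic}. Otherwise, $\gamma$ is conjugate into a vertex group $\Gamma_l$ of $\Theta$. An element of $\Gamma_l$ either fixes a vertex of $\Tcal_l$ and has order at most $2$, or translates a line in $\Tcal_l$ and has hyperbolic image by Lemma \ref{realize}. This proves (1). It follows that the stabilizer of $o$ in $f(A)$ has exponent at most $2$, and hence order at most $4$. This proves (2).
\end{proof}

\section{Discreteness from small free factors} \label{sect:4}
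In this section, $p$ is a prime as in Theorem \ref{theorem2} and $G=\PSL_2(\Q_p)$. Split elements have odd order, and elements of orders $3$ and $5$ cannot both be split. This has the following consequence.

\begin{lemma}
\label{oneorbit}
A finite subgroup $W\leq G$ acts transitively on the axes of its split elements.
\end{lemma}

\begin{proof}
If $W$ is cyclic or dihedral, its split elements lie in one cyclic subgroup and have a common axis. Otherwise they all have the same prime order, and they generate Sylow subgroups of $W$.
\end{proof}

In Sections \ref{sect:4.1} and \ref{sect:4.2}, we fix a homomorphism $f:F=F_n\to G$ such that
\begin{equation}
\tag{$*$}
\begin{gathered}
\text{every free factor of rank at most $6$ has discrete image,}\\
\text{and no primitive element lies in the kernel.}
\end{gathered}
\end{equation}
We let $F$ act on $T$ through $f$. A discrete group fixing a vertex is finite, so Lemma \ref{finite}.(1) shows that
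\begin{equation}
\tag{$**$}
\text{no free factor of rank $3$ or more fixes a vertex of $T$.}
\end{equation}

\subsection{Clusters} \label{sect:4.1}

\begin{definition}
A free factor $B$ of $F$ is a \emph{cluster} if it has a basis $(s,g_1,\dots,g_r)$, with $r\geq0$, such that $f(s)$ is split and its axis $X$ meets $g_jX$ for every $j$.
\end{definition}

For a cluster $B$, the union $BX$ of the translates of $X$ is connected, and hence is a subtree of $T$.

\begin{proposition}
\label{cluster}
Every cluster has discrete image.
\end{proposition}

\begin{proof}
Let $B$, $s$, and $X$ be as above, and let $C=\langle f(s)\rangle$. We improve the basis in three steps, always keeping $s$, and then apply a combination argument.

\textsc{Step 1:} we may assume that $g_j$ fixes a vertex of $X$ for every $j\geq3$. Indeed, the subgroup $\langle s,g_jsg_j^{-1}\rangle$ fixes $X\cap g_jX$ and lies in a free factor of rank $2$, so it has finite image. By Lemma \ref{oneorbit}, it contains an element $u_j$ such that $t_j=u_jg_j$ preserves $X$. For $l\neq j$, replacing $g_j$ by $g_jt_l^{\pm1}$ is a change of basis which affects neither $g_jX$ nor the image of $\langle s,g_jsg_j^{-1}\rangle$. We may thus keep $f(u_j)$ unchanged, and $f(t_j)$ is replaced by $f(t_jt_l^{\pm1})$. The $t_j$ act on $X$ by integral translations and reflections. Using these moves, we first arrange that at most one of them is a reflection. The Euclidean algorithm then makes all but at most one of the translations trivial. If $t_j$ acts trivially on $X$, then $g_j=u_j^{-1}t_j$ fixes a vertex of $X$. It remains to renumber.

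Let us call a basis with the property in Step 1 \emph{normal}. For a normal basis and $j\geq3$, the group $W_j=f(\langle s,g_j\rangle)$ is finite. It is not cyclic, by $(*)$ and Lemma \ref{finite}.(1), so it fixes a unique vertex $y_j\in X$. These vertices are distinct by $(**)$. We say that $g_j$, for $j\geq3$, is \emph{reflecting} if $W_j$ contains an element reversing $X$. In a dihedral group, $S_4$, or $A_5$, every element of odd order is conjugate to its inverse. Hence, if $g_j$ is not reflecting, then $W_j\simeq A_4$ and $|C|=3$.

\textsc{Step 2:} a normal basis has at most two reflecting elements. Suppose that $g_j,g_k,g_l$ are reflecting. We may assume that $y_k$ lies between $y_j$ and $y_l$, and is at least as close to $y_j$ as to $y_l$. Conjugate $g_j$ by an element of $\langle s,g_k\rangle$ which reflects $X$ in $y_k$. This gives a normal basis with three reflecting elements whose vertices span a strictly shorter segment. The process can be repeated indefinitely, which is absurd.

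Choose a normal basis with as many reflecting elements as possible. Let $B_0$ be generated by $s$, the $g_j$ with $j\leq2$, and the reflecting elements. It is a cluster of rank at most $5$, so $U_0=f(B_0)$ is discrete. Let $J$ be the set of the remaining indices. We may assume that $J$ is nonempty.

\textsc{Step 3:} the vertices $y_j$ for $j\in J$ lie in distinct $U_0$-orbits, and each has stabilizer $C$ in $U_0$. If $by_j=y_l$ with $b\in B_0$ and $j\neq l$, then the free factor $\langle s,g_l,bg_jb^{-1}\rangle$ fixes $y_l$, contradicting $(**)$. This proves the first assertion.

Let $W$ be the stabilizer of $y_j$ in $U_0$, and let $g=f(g_j)$. The group $M=\langle W,g\rangle$ is finite, because $B_0*\langle g_j\rangle$ has rank at most $6$. For any $b\in B_0$ fixing $y_j$, replacing $g_j$ by $bg_j$ gives another normal basis, in which $bg_j$ is not reflecting by maximality. Hence
$$\langle C,wg\rangle\simeq A_4\quad\text{for every $w\in W$.}$$
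In particular $g\notin W$. As $C$ is a maximal subgroup of $W_j$, we have $W\cap W_j=C$. Suppose that there exists $w\in W\setminus C$. Then $W'=\langle C,wg\rangle$ and $W_j$ are distinct copies of $A_4$ in $M$, so $M\simeq A_5$. We may take $C=\langle(123)\rangle$, with $W_j$ and $W'$ the stabilizers of the letters $4$ and $5$ respectively. The only subgroups which properly contain $C$ and do not contain $W_j$ are $W'$ and the normalizer of $C$. If $W=W'$, then $g=w^{-1}(wg)\in W$, which is false. If $W$ is the normalizer, then $w$ exchanges $4$ and $5$, so $wg$ sends $4$ to $5$ and cannot lie in $W'$. Thus $W=C$.

\textsc{Step 4:} conclusion. Let $Y=U_0X$. For $j\in J$, any translate of $X$ in $Y$ passing through $y_j$ is the axis of an element of $C$, by Step 3. So $Y$ has only the two directions of $X$ at $y_j$. Let $\widetilde U$ be the amalgam of $U_0$ and the groups $W_j$, $j\in J$, over their common subgroup $C$. It maps onto $f(B)$. Let $Z$ be the quotient of $\widetilde U\times_{U_0}Y$ by the identifications
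$$(u,y_j)\sim(uw,y_j)\qquad(u\in\widetilde U,\ j\in J,\ w\in W_j).$$
By Step 3, this glues the copies of $Y$ at single points, in the pattern of the Bass--Serre tree of the amalgam. Thus $Z$ is a tree, and the stabilizer of $(1,y_j)$ is $W_j$. The natural map $Z\to T$ is injective on each copy of $Y$. At $(1,y_j)$, four copies of $Y$ meet, and their eight directions map to the directions of the four axes of $W_j$. These are distinct, since a finite group fixing an edge is cyclic. Hence $Z\to T$ is locally injective, and so injective. It follows that the stabilizer of $y_j$ in $f(B)$ is the finite group $W_j$.
\end{proof}

\subsection{Pieces} \label{sect:4.2}
Let us call a nontrivial free factor $B$ a \emph{piece} if it is a cluster, or if $f(B)$ is finite and has no split element. Every piece has nontrivial discrete image. Let $T_B$ be the union of the fixed sets of the nontrivial elements of $f(B)$.

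\begin{lemma}
\label{pieces}
We have the following.
\begin{enumerate}
\item If $B$ is a cluster, then $T_B=BX$. For any other piece, $T_B$ is a single vertex.
\item A nontrivial free factor fixing a vertex of $T$ is a piece.
\item If $B$ and $B'$ are pieces with $T_B\cap T_{B'}\neq\emptyset$, and $B*B'$ is a free factor of $F$, then $B*B'$ is a piece.
\item If $B$ is a piece with $T_B\cap gT_B\neq\emptyset$, and $B*\langle g\rangle$ is a free factor of $F$, then $B*\langle g\rangle$ is a piece.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The second statement is clear. Let $B$ be a cluster. A nontrivial element of $f(B)$ with a fixed point has finite order, by Proposition \ref{cluster}, and fixes a vertex $y$ of the invariant subtree $BX$. If it is not split, it fixes nothing else. If it is split, its axis is a translate of $X$, by Lemma \ref{oneorbit} applied to the stabilizer of $y$ in $f(B)$.

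(2) Such a factor has rank at most $2$ by $(**)$, and hence has finite image. If the image contains a split element, then Lemma \ref{finite}.(2) gives a basis whose first element has split image. The axis passes through the fixed vertex, so the factor is a cluster.

(3) If neither piece is a cluster, we apply (2). Suppose that $B$ is a cluster. Conjugating its basis within $B$, we may assume that $X$ meets $T_{B'}$. If $B'$ is not a cluster, we append any basis of $B'$. Otherwise, choose a cluster basis $(s',g_1',\dots,g_{r'}')$ of $B'$ whose axis $X'$ meets $X$. The free factor $\langle s,s'\rangle$ has finite image, so by Lemma \ref{oneorbit} it contains an element $u$ with $uX'=X$. We append $s'$ and the elements $ug_j'u^{-1}$ to the basis of $B$.

(4) If $B$ is not a cluster, we apply (2). Otherwise there are $b,b'\in B$ such that $bgb'X$ meets $X$, and we append $bgb'$.
\end{proof}

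\subsection{Proofs of Theorem \ref{theorem2} and Corollary \ref{corollary3}} \label{sect:4.3}
The trees $T_B$ and the alternatives in Lemma \ref{pieces} are those of Weidmann's theorem \cite[Theorem 7]{weidmann}. We include the folding argument, since we need to control vertex stabilizers.

\begin{thm}{1.2}
Let $p\geq7$ be a prime with $p\equiv3\pmod4$ and $p\not\equiv1\pmod{15}$. A homomorphism $f:F_n\to\PSL_2(\Q_p)$ has discrete image provided that every free factor of rank at most $6$ has discrete image.
\end{thm}

\begin{proof}
If the kernel contains a primitive element, we pass to a complementary free factor and use induction on $n$. We may therefore assume $(*)$. Consider the following data:
\begin{itemize}
\item a free splitting $R$ of $F$ whose nontrivial vertex stabilizers are pieces;
\item an equivariant choice of subtrees $T_v\subset T$ for the vertices $v$ of $R$, where $T_v=T_{F_v}$ if $F_v\neq1$ and $T_v$ is a single vertex otherwise;
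\item an equivariant map $\psi$, compatible with reversal, sending each oriented edge of $R$ from $v$ to $v'$ to an oriented edge of $T$ from a vertex of $T_v$ to a vertex of $T_{v'}$.
\end{itemize}
Such data exist on a subdivision of the Cayley tree of $F$. Choose them so that $R$ has as few orbits of edges as possible.

No collapse or fold as in Section \ref{sect:2.1} can identify vertices $w,w'$ with $T_w\cap T_{w'}\neq\emptyset$. Indeed, by Lemma \ref{pieces} the new stabilizer would be either trivial, with $T_w=T_{w'}$, or a piece whose tree contains $T_w\cup T_{w'}$. The data would then descend to the new splitting, contradicting minimality. We deduce two properties.
\begin{enumerate}
\item[(a)] If $e$ starts at $v$, then $\psi(e)$ is not contained in $T_v$. Otherwise we could collapse $e$.
\item[(b)] If $e$ and $e'$ start at $v$ and $\psi(e)=\psi(e')$, then $e'=be$ for some $b\in F_v\cap\ker f$. Indeed, the two edges lie in the same orbit, since otherwise we could fold them. As $G$ acts without inversions, they lie in the same orbit of oriented edges, so $e'=be$ with $b\in F_v$. Then $f(b)$ fixes $\psi(e)$, and so $f(b)=1$ by (a).
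\end{enumerate}
Fix a vertex $v$ of $R$ and a vertex $x\in T_v$, and suppose that $f(\gamma)$ fixes $x$. Multiplying $\gamma$ by an element of $\ker f$, we may assume that the geodesic $e_1\cdots e_N$ from $v$ to $\gamma v$ is as short as possible. If $\psi(e_{\nu+1})$ were the reverse of $\psi(e_\nu)$, then (b) would give $b\in\ker f$ with $b^{-1}\gamma v$ closer to $v$. So this does not occur. Join $x$, the edges $\psi(e_1),\dots,\psi(e_N)$, and $f(\gamma)x$ successively by geodesics in the subtrees assigned to the vertices of $[v,\gamma v]$. By (a) and the preceding remark, the resulting path has no backtracking. Since it is closed, we must have $N=0$. Thus the stabilizer of $x$ in $f(F)$ is contained in the discrete group $f(F_v)$, and is finite.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corollary3}]
Suppose that $p\equiv3\pmod4$. Since $p\geq5$ and $p\not\equiv31\pmod{60}$, Theorem \ref{theorem2} applies. Let $f\in\Epi(F_n,G)$. There is a free factor of rank at most $6$ with nondiscrete image. Extend a basis of it to a basis $x_1,\dots,x_n$ of $F_n$. Since $f(F_n)$ fixes no vertex, some $f(x_j)$ or $f(x_jx_l)$ is a hyperbolic element $h$, by \cite[I.6.5]{serre}. Some basis element does not preserve the pair of ends fixed by $h$. It fixes at most one of these ends, and if it does fix one, some other basis element moves that end. Adjoining at most four basis elements, we thus obtain a free factor of rank at most $10$ whose image satisfies the hypotheses of Lemma \ref{dense}. This shows that (3) implies (1). By \cite{gm}, the action of $\Aut(F_n)$ on the redundant homomorphisms to $G$ is minimal, so (1) implies (2).

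Finally, suppose that $p\equiv1\pmod4$ and $n\geq3$, and let $f$ be given by Theorem \ref{theorem1}. It is not redundant. The elements of $G$ which are hyperbolic or have order at most $2$ form a closed set, so every homomorphism in the closure of the orbit of $f$ sends $x_1$ into this set. On the other hand, $G$ has a dense subgroup generated by two elements, by Lemma \ref{dense}. Hence some element of $\Epi(F_n,G)$ sends $x_1$ to an element of infinite order fixing $o$. The orbit of $f$ is therefore not dense.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bf}
M.~Bestvina and M.~Feighn, \emph{Bounding the complexity of simplicial group actions on trees}, Invent. Math. \textbf{103} (1991), 449--469.

\bibitem{cs}
M.~J.~Conder and J.~Schillewaert, \emph{Discrete two-generator subgroups of $\mathrm{PSL}_2$ over non-archimedean local fields}, preprint (2022).

\bibitem{dunwoody}
M.~J.~Dunwoody, \emph{Nielsen transformations}, Computational Problems in Abstract Algebra, Pergamon, Oxford, 1970, 45--46.

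\bibitem{gm}
T.~Gelander and Y.~Minsky, \emph{The dynamics of $\mathrm{Aut}(F_n)$ on redundant representations}, Groups Geom. Dyn. \textbf{7} (2013), 557--576.

\bibitem{gilman}
R.~Gilman, \emph{Finite quotients of the automorphism group of a free group}, Canad. J. Math. \textbf{29} (1977), 541--551.

\bibitem{glasner}
Y.~Glasner, \emph{A zero-one law for random subgroups of some totally disconnected groups}, Transform. Groups \textbf{14} (2009), 787--800.

\bibitem{gl}
Y.~Glasner and A.~Levinson-Sela, \emph{Redundant generation in $\mathrm{PSL}_2(\mathbb{Q}_p)$}, preprint (2026), arXiv:2609.37237.

\bibitem{hw}
M.~Heusener and R.~Weidmann, \emph{A remark on Whitehead's cut-vertex lemma}, J. Group Theory \textbf{22} (2019), 15--21.

\bibitem{kwm}
I.~Kapovich, R.~Weidmann, and A.~Myasnikov, \emph{Foldings, graphs of groups and the membership problem}, Internat. J. Algebra Comput. \textbf{15} (2005), 95--128.

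\bibitem{kato}
F.~Kato, \emph{Non-archimedean orbifolds covered by Mumford curves}, J. Algebraic Geom. \textbf{14} (2005), 1--34.

\bibitem{lubotzky}
A.~Lubotzky, \emph{Dynamics of $\mathrm{Aut}(F_n)$ actions on group presentations and representations}, Geometry, Rigidity, and Group Actions, Univ. Chicago Press, 2011, 609--643.

\bibitem{minsky}
Y.~Minsky, \emph{On dynamics of $\mathrm{Out}(F_n)$ on $\mathrm{PSL}_2(\mathbb{C})$ characters}, Israel J. Math. \textbf{193} (2013), 47--70.

\bibitem{serre}
J.-P.~Serre, \emph{Trees}, Springer-Verlag, Berlin, 1980.

\bibitem{weidmann}
R.~Weidmann, \emph{The Nielsen method for groups acting on trees}, Proc. London Math. Soc. \textbf{85} (2002), 93--118.

\end{thebibliography}

\end{document}
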